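\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathfrak F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\ff}{\mathfrak f}
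\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sd}{sd}

\title[Simplicial volume and negative Ricci curvature]
{Positivity of simplicial volume and local splitting for cubulated
manifolds of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gromov conjectured that a closed manifold of nonpositive sectional
curvature and negative Ricci curvature has positive simplicial volume.
We prove this in every dimension when the fundamental group is virtually
compact special, and more generally when it acts geometrically on a
CAT(0) cube complex with a factor system. Negativity of the Ricci tensor
is needed at only one point. In fact, if such a manifold has zero
simplicial volume, then it locally splits off a line on a dense open
set. Hence all its Pontryagin numbers vanish, and a real analytic
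manifold in this class has positive simplicial volume if and only if its
universal cover has no Euclidean factor.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The simplicial volume $\|M\|$ of a closed oriented $n$-manifold $M$
measures how efficiently its fundamental class can be written as a real
singular cycle, the size of a cycle being the sum of the absolute values
of its coefficients~\cite{Gromov}. To show that $\|M\|>0$, one has to
exhibit a bounded $n$-cocycle which does not vanish on the fundamental
class. In negative curvature such a cocycle is obtained by integrating
the volume form over straight simplices. In nonpositive curvature,
simplices may spread out along flats, and a flat factor forces
$\|M\|=0$. The following conjecture, attributed to Gromov
(see~\cite{CW1,CW2}), predicts that negative Ricci curvature removes
this obstruction.

\begin{conjecture}\label{conj:gromov}
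A closed Riemannian manifold with nonpositive sectional curvature and
negative definite Ricci tensor has positive simplicial volume.
\end{conjecture}

For locally symmetric spaces this is due to Lafont and
Schmidt~\cite{LS} and Bucher-Karlsson~\cite{Bucher}. Connell and Wang
proved it in dimension three~\cite[Theorem~1.7]{CW2}. They also proved
positivity in all dimensions under the stronger assumption that the
$(\lfloor n/4\rfloor+1)$-Ricci curvature is negative at a
point~\cite[Theorem~1.9]{CW2}. In dimension four the conjecture follows
from the work of Connell, Ruan, and Wang~\cite{CRW} and of Kim and
Wan~\cite{KW}; see also~\cite{KLW}. Tamburelli~\cite{Tamburelli}
established an analogue for convex projective manifolds.

A parallel line of work concerns manifolds whose fundamental groups act
on cube complexes. Milizia~\cite{Milizia} studied the simplicial volume
of the Davis manifolds of flag spheres. Lai and Wan~\cite{LW} proved
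positivity for the Davis manifold $M(T_{12})$ by bounding its Euler
class with the help of a reflection representation. A bound on the Euler
class, as in~\cite{BFR,LW}, gives no information when $\chi(M)=0$, and
in particular none in odd dimensions. Here we use the cube complex to
bound the fundamental cohomology class itself.

We say that a group is \emph{cubulated with a factor system} if a
subgroup of finite index acts properly and cocompactly on a locally
finite CAT(0) cube complex satisfying condition~(F) of
Definition~\ref{def:F}. This finiteness condition comes from the work of
Behrstock, Hagen, and Sisto~\cite{BHS} and of Hagen and Susse~\cite{HS}.
It holds for all virtually compact special groups in the sense of
Haglund and Wise~\cite{HW}, and hence for the fundamental groups of
Davis manifolds. It also holds for some groups which are not virtually
special, such as irreducible uniform lattices in products of trees. The
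cube complex need not be a manifold, and it may have any dimension.

Our first main result proves Conjecture~\ref{conj:gromov}, in a
pointwise form, for these groups.

\begin{theorem}\label{thm:ricci}
Let $M$ be a closed connected oriented Riemannian manifold of
nonpositive sectional curvature such that $\pi_1(M)$ is cubulated with a
factor system. If the Ricci tensor of $M$ is negative definite at some
point, then $\|M\|>0$.
\end{theorem}

We deduce it from a description of the metric when the simplicial volume
vanishes. Call a point \emph{split} if some neighborhood of it carries a
nonzero parallel vector field. Equivalently, some neighborhood is a
Riemannian product with an interval.

\begin{theorem}\label{thm:split}
Let $M$ be a closed connected oriented Riemannian manifold of
nonpositive sectional curvature such that $\pi_1(M)$ is cubulated with a
factor system. If $\|M\|=0$, then the split points form a dense open
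subset of $M$.
\end{theorem}

For real analytic metrics this determines exactly when the simplicial
volume vanishes.

\begin{corollary}\label{cor:main}
Let $M$ be a closed connected oriented Riemannian manifold of
nonpositive sectional curvature such that $\pi_1(M)$ is cubulated with a
factor system.
\begin{enumerate}
\item If $\|M\|=0$, then the Euler form and all Pontryagin forms of top
degree vanish identically. In particular, the Euler characteristic and
all Pontryagin numbers of $M$ are zero.
\item If the metric is real analytic, then $\|M\|>0$ if and only if the
universal cover of $M$ has no Euclidean de Rham factor.
\end{enumerate}
\end{corollary}

These results do not settle Conjecture~\ref{conj:gromov} in general. The
hypothesis on the fundamental group is used in an essential way, and we
do not know how to remove it.

The proof of Theorem~\ref{thm:split} involves no estimate for the volume
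of straight simplices. Let $X$ be the universal cover, $\Gamma$ the
fundamental group, and $C$ the cube complex. We fix a large finite
convex set $P\subset C$, and record for a vertex of $C$ only which of
the hyperplanes bounding $P$ separate it from $P$. A simplex thus has
one of finitely many \emph{patterns}. A Ramsey argument shows that all
but boundedly many $\Gamma$-translates of a simplex have a
\emph{degenerate} pattern. Roughly speaking, such a simplex either
misses $P$ or passes through $P$ as the product of a segment and a
transverse piece.

The Riemannian metric enters through harmonic maps from the factors of
$C$ to $X$. Any two such maps are parallel, so the images of a given
edge sweep out a convex subset of $X$. If this set has interior points,
then they are split. Consequently, if the split points are not dense,
there is a point $p$ outside all these sets. We use the sets to fill the
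degenerate patterns inside $X\setminus\{p\}$. This yields a
representative of the local orientation class at $p$ which takes
finitely many values and vanishes on degenerate patterns. The sum of its
translates is the required bounded cocycle.

Summing a local cochain over an orbit goes back to the counting
quasimorphisms of Brooks~\cite{Brooks}, and local cocycles are also used
in dimension four by Kim and Wan~\cite{KW}. The role of staircases in
counting arguments on cube complexes appears in the work of Br\"uck,
Fournier-Facio, and L\"oh~\cite{BFL}. The parallelism of harmonic maps
is a discrete form of a theorem of Hartman~\cite{Hartman}, and
minimizing the energy in one factor after another is familiar from
splitting and superrigidity theorems~\cite{GKM,Monod}.

Section~\ref{sec:preliminaries} contains the facts on cube complexes and
on chain maps that we need. In Section~\ref{sec:patterns} we count the
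nondegenerate patterns, and in Section~\ref{sec:harmonic} we construct
the convex subsets of $X$. These two sections are independent of each
other. They are combined in Section~\ref{sec:cocycle} to prove
Theorem~\ref{thm:split}. The remaining statements are deduced in
Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:preliminaries}

We first recall the combinatorics of halfspaces and orthogonal
complements, and derive two consequences of condition~(F). We then fix
the homological conventions.

\subsection{Halfspaces and convex sets}
Let $C$ be a locally finite, finite-dimensional CAT(0) cube complex. We
identify $C$ and its convex subcomplexes with their vertex sets, and use
the edge-path metric. A hyperplane divides the vertices into two
\emph{halfspaces}. It \emph{cuts} a set if both halfspaces meet that
set. Two hyperplanes \emph{cross} if the four intersections of their
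halfspaces are nonempty, and two halfspaces cross if their hyperplanes
do. At most $\dim C$ hyperplanes can cross pairwise. We use the
following standard facts; see~\cite{Roller} and~\cite[Section~2]{BHS}.

\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=2.8em]
\item Halfspaces are convex. A nonempty convex set spans a contractible
subcomplex. The convex hull of a finite set is finite.
\item A finite family of pairwise intersecting convex sets has a common
vertex.
\item A vertex $x$ has a unique nearest point in a nonempty convex set
$A$, called its \emph{gate}. The hyperplanes separating $x$ from its
gate are those separating $x$ from $A$.
\item If $A$ and $B$ are disjoint nonempty convex sets and
$(x,y)\in A\times B$ is a closest pair, then every hyperplane separating
$x$ from $y$ separates $A$ from $B$.
\end{enumerate}

\subsection{Orthogonal complements}
Two convex sets are \emph{parallel} if they are cut by the same
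hyperplanes. They are \emph{orthogonal} if every hyperplane cutting one
crosses every hyperplane cutting the other. For a convex set $A$ and a
vertex $x\in A$, put
\[
A^\perp_x=\{y\in C:\ \text{the interval $[x,y]$ is orthogonal to $A$}\}.
\]
This set is convex. The convex hull of $A\cup A_x^\perp$ is the product
$A\times A_x^\perp$, and the convex sets parallel to $A$ are exactly the
slices $A\times\{y\}$. At the vertex $(a,y)$, the orthogonal complement
of $A\times\{y\}$ is $\{a\}\times A^\perp_x$.
See~\cite[Section~2]{BHS} and~\cite[Section~1]{HS}. At a fixed vertex
the operation $\perp$ reverses inclusions and $A\subseteq
A^{\perp\perp}$, so that $A^{\perp\perp\perp}=A^\perp$.

\begin{definition}\label{def:F}
Let $\FF$ be the family of all sets $A^\perp_x$ with $A$ finite and
convex and $x\in A$. We say that $C$ satisfies \emph{condition}~(F) if
every vertex belongs to only finitely many members of $\FF$.
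\end{definition}

In the presence of a proper cocompact action, the work of Hagen and
Susse~\cite{HS} identifies (F) with the existence of a factor system in
the sense of~\cite{BHS}. We use only the definition above. The condition
does not hold for every cocompact cube complex~\cite{Shepherd}.

\begin{lemma}\label{lem:special}
The universal cover of a compact special cube complex satisfies
\textup{(F)}.
\end{lemma}
\begin{proof}
By~\cite{HW}, this cover is a convex subcomplex $C$ of the standard cube
complex of a finitely generated right-angled Artin or Coxeter group. Let
$S$ be the set of generators labeling the hyperplanes which cut $A$, and
let $S'$ be the set of generators adjacent to all members of $S$ in the
defining graph. Then $A_x^\perp=C\cap x\langle S'\rangle$. Every member
of $\FF$ containing $x$ is an orthogonal complement at $x$, and there
are finitely many possibilities for $S'$.
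\end{proof}

From now on $C$ satisfies (F), and a group $\Gamma$ acts on it freely
and cocompactly. Then at most $\nu$ members of $\FF$ contain any given
vertex, for some constant $\nu$, and $\FF$ has finitely many
$\Gamma$-orbits. Let $R_0$ be the largest diameter of a finite member of
$\FF$.

If $A$ is an infinite convex set, then $A_x^\perp$ is a decreasing
intersection of members of $\FF$ containing $x$, and so it also belongs
to $\FF$. Moreover, $\FF$ is closed under parallelism. Indeed, for
$E\in\FF$ and $x\in E$ we have $E=Y_x^\perp$ with $Y=E_x^\perp$, and
every slice of $E\times Y$ parallel to $E$ is the orthogonal complement
of a slice parallel to $Y$.

\begin{lemma}\label{lem:cocompact}
Let $E_1,\dots,E_r\in\FF$ be pairwise orthogonal and contain a common
vertex, so that they span a convex product $\Pi=E_1\times\dots\times
E_r$. The subgroup of $\Gamma$ preserving $\Pi$ and each of its $r$
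families of slices acts cocompactly on $\Pi$. In particular, the
stabilizer $\Gamma_E$ of $E\in\FF$ acts cocompactly on $E$. Parallel
members of $\FF$ have commensurable stabilizers.
\end{lemma}
\begin{proof}
Assign to a vertex $z\in\Pi$ the tuple consisting of $z$ and the $r$
slices through $z$. These slices belong to $\FF$, so the tuples fall
into finitely many $\Gamma$-orbits. An element carrying one tuple to
another preserves $\Pi$ and its families of slices. This proves the
first two assertions. For the last, $\Gamma_E$ permutes the finitely
many members of $\FF$ which are parallel to $E$ and lie at a given
distance from it.
\end{proof}

\subsection{Bridges and staircases}
Let $h$ and $k$ be disjoint halfspaces. A pair $(x,y)\in h\times k$ is a
\emph{bridge} from $h$ to $k$ if every hyperplane separating $x$ from
$y$ separates $h$ from $k$. Bridges exist by (C4).

\begin{lemma}\label{lem:bridge}
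Let $(x,y)$ be a bridge from $h$ to $k$. Every hyperplane crossing the
hyperplanes of both $h$ and $k$ cuts $[x,y]_x^\perp$.
\end{lemma}
\begin{proof}
Let $m$ be the halfspace of this hyperplane which does not contain $x$,
and let $z$ be the gate of $x$ in $m$. It suffices to show that
$z\in[x,y]^\perp_x$. Let $m'$ be a halfspace containing $z$ but not $x$.
By (C3), $m'\supseteq m$, so $m'$ meets both $h$ and $k$. Hence its
hyperplane does not separate $h$ from $k$, and therefore $y\notin m'$. A
hyperplane separating $x$ from $y$ separates $h$ from $k$. Thus it cuts
$m'$, and it cuts the complement of $m'$, which contains $x$ and $y$. So
it crosses the hyperplane of $m'$.
\end{proof}

\begin{lemma}\label{lem:staircase}
Suppose that $h_1\supsetneq\dots\supsetneq h_N$ and $k_1,\dots,k_N$ are
halfspaces such that $h_a$ crosses $k_b$ if and only if $a<b$. Then
$N\le\nu$.
\end{lemma}
\begin{proof}
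Choose a bridge $(x,y)$ from $C\setminus h_1$ to $h_N$, and let $x_a$ be
the gate of $x$ in $h_a$. A hyperplane separating $x$ from $x_a$
separates $x$ from $h_a$, and hence from $y$. It follows that $(x,x_a)$
is a bridge from $C\setminus h_1$ to $h_a$. Put $Y_a=[x,x_a]^\perp_x$.
If $a<b$, the hyperplane of $k_b$ cuts $Y_a$ by Lemma~\ref{lem:bridge}.
It does not cut $Y_b$, because it does not cross the hyperplane of
$h_b$, which cuts $[x,x_b]$. Thus $Y_1,\dots,Y_N$ are distinct members
of $\FF$ containing $x$.
\end{proof}

\subsection{Carriers and bounded cocycles}
All chains have real coefficients. Simplicial chains are oriented,
$S_*(\,\cdot\,)$ denotes singular chains, and chain maps preserve
augmentations. A \emph{carrier} assigns to each cell of a complex a
nonempty acyclic subspace or subcomplex of the target, in such a way
that a face of a cell is assigned a subset of the set assigned to the
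cell. By the acyclic carrier theorem, there is a chain map subordinate
to any carrier, and any two such maps are joined by a chain homotopy
subordinate to it~\cite[Section~13]{Munkres}.

If a bounded singular $n$-cocycle $\omega$ on a closed oriented
$n$-manifold $M$ satisfies $\langle\omega,[M]\rangle=1$, then every
fundamental cycle has $\ell^1$-norm at least $1/\|\omega\|_\infty$. Thus
\begin{equation}\label{eq:duality}
\|M\|\ge\frac1{\|\omega\|_\infty}>0 .
\end{equation}

\section{Counting nondegenerate patterns}\label{sec:patterns}

In this section we fix a nonempty finite convex set $P\subset C$. We
define degenerate patterns, and show that a simplex has only boundedly
many translates with nondegenerate pattern.

\subsection{Patterns}
A halfspace is \emph{outer} if it is disjoint from $P$ and contains a
vertex adjacent to $P$. Let $\HH$ be the finite set of outer halfspaces.

\begin{lemma}\label{lem:outer}
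Two distinct outer halfspaces either cross or are disjoint. Every
halfspace disjoint from $P$ is contained in an outer halfspace.
\end{lemma}
\begin{proof}
A vertex adjacent to $P$ lies in at most one outer halfspace, so no
outer halfspace contains another. All their complements contain $P$.
This proves the first assertion. For the second, take a shortest path
from $P$ to the given halfspace. By (C4), the hyperplane dual to its
first edge bounds the required outer halfspace.
\end{proof}

The \emph{pattern} of a vertex $x$ is $N(x)=\{h\in\HH:x\in h\}$. Its
members cross pairwise. Let $\PP$ be the finite set of all patterns,
including the empty one. For a nonempty subset $J\subseteq\PP$, put
$T(J)=\bigcup_{N\in J}N$. Let $G(J)$ be the graph on $T(J)$ in which two
halfspaces are adjacent when they are disjoint.

\begin{definition}\label{def:degenerate}
A connected component $Q$ of $G(J)$ is \emph{regular} if it is a single
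vertex, or if there is a partition $Q=Q^+\sqcup Q^-$ into nonempty sets
such that
\[
N\cap Q\in\{Q^+,Q^-\}\qquad\text{for every }N\in J .
\]
The set $J$ is \emph{degenerate} if every $N\in J$ meets a regular
component.
\end{definition}

In the second case $Q$ is a connected bipartite graph with parts $Q^+$
and $Q^-$. We call them the \emph{sides} of $Q$; they depend only on
$Q$. The members of each side cross pairwise. Note also that a halfspace
belonging to every $N\in J$ is an isolated vertex of $G(J)$. Hence $J$
is degenerate whenever $\bigcap_{N\in J}N\ne\varnothing$.

\begin{lemma}\label{lem:faces}
Let $\varnothing\ne J'\subseteq J$, and let $Q$ be a regular component
of $G(J)$.
\begin{enumerate}
\item If $Q\cap T(J')$ is nonempty, then either $Q$ is a regular
component of $G(J')$, or $Q\cap T(J')$ is a side of $Q$ and consists of
isolated vertices of $G(J')$.
\item A component of $G(J')$ is either contained in $Q$, or is disjoint
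from $Q$ and has all its members crossing all members of $Q$.
\end{enumerate}
In particular, the degenerate sets form a simplicial complex $\DD$.
\end{lemma}
\begin{proof}
The graph $G(J')$ is an induced subgraph of $G(J)$, and no edge of
$G(J)$ leaves $Q$. With Lemma~\ref{lem:outer} this gives (ii). If $Q$ is
a single vertex, (i) is clear. Otherwise either both sides occur as
intersections $N\cap Q$ with $N\in J'$, or only one does, and these are
the two alternatives in (i). The last assertion follows from (i).
\end{proof}

\subsection{The uniform bound}

\begin{proposition}\label{prop:count}
For every $n$ there is a constant $\Lambda$ such that, for all vertices
$x_0,\dots,x_n$ of $C$, there are at most $\Lambda$ elements
$\gamma\in\Gamma$ for which
$\{N(\gamma^{-1}x_0),\dots,N(\gamma^{-1}x_n)\}$ is nondegenerate.
\end{proposition}

\begin{proof}
Suppose that there is no such bound. Since $\PP$ is finite, we can find
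vertices $x_0,\dots,x_n$ and an arbitrarily long sequence of distinct
elements $\gamma_1,\gamma_2,\dots$ such that
$N(\gamma_a^{-1}x_i)=N_i$ does not depend on $a$, and
$J=\{N_0,\dots,N_n\}$ is nondegenerate. For $h\in T=T(J)$ put
\[
I_h=\{i:h\in N_i\}=\{i:x_i\in\gamma_ah\}.
\]
This set is nonempty, and it is a proper subset of $\{0,\dots,n\}$
because $J$ is nondegenerate.

For $a<b$, the halfspaces $\gamma_ah$ and $\gamma_bh$ intersect, and so
do their complements. Hence they are equal, strictly nested, or
crossing. By Ramsey's theorem we may pass to a subsequence, still
arbitrarily long, along which the alternative and the direction of
nesting depend only on $h$. Crossing is excluded by the finite dimension
of $C$. Thus $T=T_0\sqcup T_+\sqcup T_-$, where the sequence $\gamma_ah$
is constant for $h\in T_0$, strictly decreasing for $h\in T_+$, and
strictly increasing for $h\in T_-$.

Let $h\in T_+$ and $a<b$. The halfspace $\gamma_bh$ contains a vertex
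$y$ adjacent to $\gamma_bP$. If $\gamma_ah$ misses a vertex $z$ of
$\gamma_bP$, then each of $\gamma_ah,\dots,\gamma_bh$ separates $y$ from
$z$, and so $b-a\le\diam P$. The same argument applies to $T_-$ with the
order reversed. After thinning the sequence, we therefore have, for all
$a<b$,
\begin{equation}\label{eq:contain}
\gamma_bP\subseteq\gamma_ah\quad(h\in T_+),\qquad
\gamma_aP\subseteq\gamma_bk\quad(k\in T_-).
\end{equation}

We claim that every component of $G(J)$ meeting $T_+\cup T_-$ is
regular. By~\eqref{eq:contain}, any two members of $T_+$ intersect, and
so do any two members of $T_-$. Let $h\in T_+$ and $k\in T_0$. The
halfspace $\gamma_1k=\gamma_2k$ contains a vertex adjacent to
$\gamma_2P$. The edge joining this vertex to $\gamma_2P$ is not dual to
the hyperplane of $\gamma_1h$, so the vertex lies in $\gamma_1h$
by~\eqref{eq:contain}. Hence $h$ and $k$ intersect. Similarly, every
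member of $T_-$ intersects every member of $T_0$. Thus an edge of $G(J)$
meeting $T_+\cup T_-$ joins some $h\in T_+$ to some $k\in T_-$.

For such an edge we have $I_h\cap I_k=\varnothing$. Suppose that an
index $i$ lies in neither set. If $b\le a$, then
$\gamma_ah\subseteq\gamma_bh$ is disjoint from $\gamma_bk$. If
$b\ge a+2$, then $\gamma_ah$ and $\gamma_bk$ cross. Indeed,
$\gamma_{a+1}P$ lies in both, $\gamma_bP$ lies only in the first,
$\gamma_aP$ lies only in the second, and $x_i$ lies in neither. The
halfspaces $\gamma_{2a}h$ and $\gamma_{2b}k$ then contradict
Lemma~\ref{lem:staircase} if the sequence is long enough. Hence $I_k$ is
the complement of $I_h$ for every such edge. Since a component is
connected, the claim follows, the sides being its intersections with
$T_+$ and $T_-$.

Only boundedly many translates of $P$ meet $\gamma_1P$, so we may choose
$b$ with $\gamma_1P\cap\gamma_bP=\varnothing$. By (C4) and
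Lemma~\ref{lem:outer}, there is $h\in\HH$ with
$\gamma_bP\subseteq\gamma_1h$. By Lemma~\ref{lem:outer} again, there is
$k\in\HH$ with
\[
C\setminus\gamma_1h\subseteq\gamma_bk .
\]
Thus every $N_i$ contains $h$ or $k$. As $J$ is nondegenerate, neither
belongs to all $N_i$, and so both belong to $T$. Since $\gamma_1h$
contains $\gamma_bP$ and $\gamma_bh$ does not, $h\notin T_0$. Since
$\gamma_bk$ contains $\gamma_1P$ and $\gamma_1k$ does not,
$k\notin T_0$. By the claim, $h$ and $k$ lie in regular components.
Therefore $J$ is degenerate, a contradiction.
\end{proof}

\section{Harmonic maps and convex subsets of the universal cover}
\label{sec:harmonic}

In this section $\Gamma$ also acts freely, properly, and cocompactly by
isometries on a complete simply connected manifold $X$ of nonpositive
curvature. We fix a $\Gamma$-equivariant map $\varphi$ from the vertices
of $C$ to $X$; it is a quasi-isometry. To each edge of an infinite
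member of $\FF$ we associate a convex subset of $X$.

\subsection{Parallel harmonic maps}
Let $E\in\FF$ be infinite. A map $u\colon E\to X$ is \emph{harmonic} if
\[
\sum_{w\sim v}\exp_{u(v)}^{-1}u(w)=0\qquad\text{for every }v\in E,
\]
where the sum runs over the neighbors of $v$ in $E$. Let $H$ be a
subgroup of finite index in $\Gamma_E$. By Lemma~\ref{lem:cocompact},
the set $E/H$ is finite. The space $\MM_H$ of $H$-equivariant maps
$E\to X$, with the metric
\[
d(u,u')^2=\sum_{v\in E/H}d\bigl(u(v),u'(v)\bigr)^2,
\]
is isometric to a finite power of $X$. The energy
\[
\EE(u)=\sum_{v\in E/H}\ \sum_{w\sim v}d\bigl(u(v),u(w)\bigr)^2
\]
is smooth and convex on $\MM_H$. Its critical points, and hence its
minima, are the harmonic maps. They form a closed convex set
$\QQ_H\subseteq\MM_H$.

\begin{lemma}\label{lem:existence}
The set $\QQ_H$ is nonempty.
\end{lemma}
\begin{proof}
The group $H$ acts cocompactly on a connected locally finite graph, so
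it has a finite generating set $S$. Let $u_j$ be a minimizing sequence
and fix $v_0\in E$. Choose $g_j\in\Gamma$ such that the points
$g_ju_j(v_0)$ stay in a compact set. The energy bounds the length of the
image of every edge. Thus, for $s\in S$, the element $g_jsg_j^{-1}$
moves $g_ju_j(v_0)$ by a bounded amount. By properness we may assume
that $g_jsg_j^{-1}$ is independent of $j$ for each $s\in S$. Then
$g_1^{-1}g_j$ centralizes $H$, and $g_1^{-1}g_ju_j$ is a bounded
minimizing sequence in $\MM_H$. A subsequence converges to a minimum.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $u_t$, $0\le t\le1$, be a geodesic in $\QQ_H$, and let $e=vw$ be an
edge of $E$. Let $s\mapsto\sigma(s,t)$, $0\le s\le 1$, be the geodesic
from $u_t(v)$ to $u_t(w)$. Then its length does not depend on $t$, and
$\nabla d\sigma=0$. In particular, $\sigma$ maps straight segments to
geodesics, and $\partial_s\sigma$ is parallel along them.
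\end{lemma}
\begin{proof}
The length of the image of each edge is a nonnegative convex function of
$t$. The sum of the squares of these functions is constant, so each
square is affine. Each length is therefore also concave, hence affine,
and hence constant. Let $\ell$ be the length for the edge $e$.

Fix $s$, and let $c$ be the geodesic from $\sigma(s,0)$ to
$\sigma(s,1)$. Convexity of the distance gives
\[
d\bigl(u_t(v),c(t)\bigr)\le s\ell,\qquad
d\bigl(c(t),u_t(w)\bigr)\le(1-s)\ell .
\]
Thus $c(t)=\sigma(s,t)$, and $\sigma$ is a geodesic in each variable.
Along $c$, the vector $\partial_s\sigma$ is a Jacobi field of constant
length. In nonpositive curvature such a field is parallel. Hence all
second covariant derivatives of $\sigma$ vanish.
\end{proof}

Let $\QQ(E)$ be the union of the sets $\QQ_H$ over all subgroups $H$ of
finite index in $\Gamma_E$. For a vertex $v$ and an edge $e=vw$ of $E$,
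define
\begin{equation}\label{eq:Z}
Z(v,E)=\{u(v):u\in\QQ(E)\},\qquad
Z(e,E)=\bigcup_{u\in\QQ(E)}[u(v),u(w)] .
\end{equation}
Any two members of $\QQ(E)$ lie in a common $\QQ_H$, so these sets are
convex by Lemma~\ref{lem:parallel}. They depend $\Gamma$-equivariantly
on their arguments. If $E'$ is parallel to $E$, the canonical
isomorphism $E\to E'$ commutes with $\Gamma_E\cap\Gamma_{E'}$. By
Lemma~\ref{lem:cocompact} it identifies $\QQ(E)$ with $\QQ(E')$. Thus
the sets~\eqref{eq:Z} are unchanged under parallel translation in $C$.

\begin{proposition}\label{prop:point}
If the split points are not dense in $X$, then there is a point $p\in X$
which lies in none of the sets $Z(e,E)$.
\end{proposition}
\begin{proof}
Let $U$ be a nonempty open set containing no split point. Define
$Z_H(e)$ as in~\eqref{eq:Z}, with $\QQ_H$ in place of $\QQ(E)$. This set
is convex. It is also closed, because the lengths of the images of the
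edges do not depend on $u\in\QQ_H$.

Suppose that $e=vw$ has positive length. At a point of $[u(v),u(w)]$,
let $V$ be the unit tangent vector of this segment. By
Lemma~\ref{lem:parallel}, the vectors obtained at any two points of
$Z_H(e)$ are related by parallel transport along the geodesic joining
them. Taking the two points equal shows that $V$ is well defined. On the
interior of $Z_H(e)$, the field $V$ is obtained by radial parallel
transport from any one point, so it is smooth; it is parallel along
every geodesic, so $\nabla V=0$. Hence all interior points are split. A
convex set with nonempty interior lies in the closure of its interior.
Therefore $Z_H(e)$ is either nowhere dense or disjoint from $U$.

Suppose that $e$ has length zero. Since $H$ is infinite and acts freely
on $X$, the maps in $\QQ_H$ are nonconstant. So a path of edges of
length zero leads from $e$ to an edge $e'$ of positive length, and
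$Z_H(e)\subseteq Z_H(e')$.

There are countably many triples $(E,H,e)$. By Baire's theorem, some
point of $U$ lies in none of the sets $Z_H(e)$.
\end{proof}

\subsection{Orthogonal factors}

\begin{proposition}\label{prop:intersection}
There is a constant $D$ with the following property. If
$E_1,\dots,E_r\in\FF$ are infinite, pairwise orthogonal, and contain a
vertex $z$, then $\bigcap_jZ(z,E_j)$ contains a point within distance
$D$ of $\varphi(z)$.
\end{proposition}
\begin{proof}
There are finitely many $\Gamma$-orbits of tuples $(z,E_1,\dots,E_r)$.
It therefore suffices to show that the intersection is nonempty.

For $u\in\MM_H$, let $\pi(u)$ be its nearest point in $\QQ_H$. This map
does not change if $H$ is replaced by a subgroup of finite index. To see
this, it is enough to consider a normal subgroup $H'$. The finite group
$H/H'$ acts isometrically on $\MM_{H'}$, preserves $\QQ_{H'}$, and has
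fixed set $\MM_H$. The nearest point to $u$ in $\QQ_{H'}$ is unique, so
it is fixed by $H/H'$ and lies in $\QQ_H$. The metrics on $\MM_H$ and
$\MM_{H'}$ agree up to a constant factor, so this point is $\pi(u)$.

Let $\Pi=E_1\times\dots\times E_r$, and let $G$ be the cocompact group
given by Lemma~\ref{lem:cocompact}. For a $G$-equivariant map
$u\colon\Pi\to X$, let $\EE_i(u)$ be the sum of the squared lengths of
the images of the oriented edges in the $i$th direction, with one edge
from each $G$-orbit. The stabilizer in $G$ of a slice acts cocompactly
on that slice, and $\EE_i$ is a sum of energies over the $G$-orbits of
slices in the $i$th direction. Hence $u$ minimizes $\EE_i$ if and only
if it is harmonic on all these slices. Let $\pi_ju$ be the map obtained
by applying $\pi$ to each slice in the $j$th direction. It is
$G$-equivariant and minimizes $\EE_j$.

We claim that $\EE_i(\pi_ju)\le\EE_i(u)$ for $i\ne j$. Group the
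oriented edges in the $i$th direction into ladders, each of which joins
two adjacent slices in the $j$th direction. The stabilizer $H$ of a
ladder in $G$ has finite index in the stabilizers of both slices.
Identifying the slices, we may regard the two restrictions of $u$ as
points of $\MM_H$. The contribution of the orbit of the ladder to
$\EE_i$ is the square of their distance. Nearest point projection onto
$\QQ_H$ does not increase distances, which proves the claim.

Thus $u=\pi_1\cdots\pi_r(\varphi|_\Pi)$ minimizes every $\EE_i$, and
$u(z)$ lies in all the sets $Z(z,E_i)$.
\end{proof}

\section{The bounded cocycle}\label{sec:cocycle}

We now prove Theorem~\ref{thm:split}. Its hypothesis and conclusion are
unchanged by passing to a finite cover. We may thus assume that
$\Gamma=\pi_1(M)$ acts properly and cocompactly on a cube complex $C$
satisfying (F). The action is free, since $\Gamma$ is torsion-free. Let
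$X$ be the universal cover of $M$ and $n=\dim M$. The set of split
points is open by definition. We assume that it is not dense, and prove
that $\|M\|>0$.

Fix $p$ and $D$ as in Propositions~\ref{prop:point}
and~\ref{prop:intersection}. For a cube $q$ of $C$, let $B(q)$ be the
closed $D$-neighborhood of the convex hull of $\varphi(q)$. These are
convex subsets of $X$ of uniformly bounded diameter. Choose the finite
convex set $P$ so large that
\begin{equation}\label{eq:far}
p\notin B(q)\quad\text{whenever a vertex of $q$ lies within $R_0$ of an
outer halfspace.}
\end{equation}
This is possible because $\varphi$ is a quasi-isometry and the constants
$D$ and $R_0$ do not depend on $P$. We use the notation of
Section~\ref{sec:patterns} for this set $P$. Fix a chain map
$\varphi_\#\colon C_*(C)\to S_*(X)$ subordinate to the carrier
$q\mapsto\conv\varphi(q)$.

\subsection{Slabs}
Let $Q$ be a regular component, with more than one element, of some
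graph $G(J)$. Once and for all, choose two disjoint members $h,k$ of $Q$
and a bridge $(x,y)$ from $h$ to $k$. Choose also a geodesic edge path
$e_1,\dots,e_m$ from $x$ to $y$, and put
\[
A=[x,y],\qquad Y=A_x^\perp,\qquad E=Y_x^\perp\in\FF .
\]
Then $A\subseteq E$. The convex sets $e_j\times Y\subseteq E\times Y$
are called the \emph{slabs} of $Q$. A slab is \emph{long} if $E$ is
infinite; in that case we associate to it the convex set $Z(e_j,E)$,
which does not contain $p$. If $E$ is finite, then $m\le R_0$, and every
vertex of the slab lies within $R_0$ of $\{x\}\times Y\subseteq h$.

\begin{lemma}\label{lem:slabs}
Let $U$ be a slab of $Q$.
\begin{enumerate}
\item $U$ meets every halfspace which crosses all members of $Q$.
\item Suppose that all members of $Q'$ cross all members of $Q$, and let
$U'$ be a slab of $Q'$. Then $U\cap U'\ne\varnothing$. For
$z\in U\cap U'$, the parallel copies of $E$ and $E'$ through $z$ are
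orthogonal.
\end{enumerate}
Here primes refer to the choices made for $Q'$.
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:bridge}. For (ii), a hyperplane
cutting $A'$ separates $h'$ from $k'$. Since $h$ and $k$ both cross $h'$
and $k'$, this hyperplane crosses the hyperplanes of $h$ and $k$. By
Lemma~\ref{lem:bridge} it cuts $Y$. Symmetrically, every hyperplane
cutting $A$ cuts $Y'$.

If $U$ and $U'$ are disjoint, some hyperplane $W$ separates them. It
cuts neither $Y$ nor $Y'$, and so it does not cut $A$. Thus one side of
$W$ contains $A\times Y$, and in particular $x$ and $y$. The other side
contains $U'$, which is cut by the hyperplanes of $h$ and $k$. Hence $W$
crosses these two hyperplanes, and it cuts $Y$ by
Lemma~\ref{lem:bridge}. This contradiction shows that
$U\cap U'\ne\varnothing$.

Now replace all sets by their parallel copies through $z$. Since $A$ and
$A'$ are orthogonal, $A'\subseteq A^\perp=Y$. Therefore
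$E=Y^\perp\subseteq(A')^\perp=Y'$, and $Y'$ is orthogonal to $E'$.
\end{proof}

\subsection{Carriers for degenerate patterns}
To every regular component $Q$ we attach a contractible simplicial
complex $L_Q$. If $Q$ is a single halfspace, $L_Q$ is the corresponding
vertex. Otherwise $L_Q$ consists of the two disjoint full simplices on
the sides $Q^+$ and $Q^-$, joined by the path with successive vertices
\[
h,\ (Q,e_1),\ \dots,\ (Q,e_m),\ k .
\]
Each vertex of $L_Q$ represents a convex subset of $C$: a halfspace
represents itself, and $(Q,e_j)$ represents the slab $e_j\times Y$.
Adjacent vertices represent intersecting sets.

Let $\ff=(J_0\subset\dots\subset J_l)$ be a simplex of the barycentric
subdivision of $\DD$. Consider the regular components of all the graphs
$G(J_i)$, and call those which are maximal under inclusion the
\emph{blocks} of $\ff$. There is at least one block. By
Lemma~\ref{lem:faces}(ii), distinct blocks are disjoint and their
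members cross. Define $L(\ff)$ to be the join of the complexes $L_Q$
over all blocks $Q$. It is contractible.

\begin{lemma}\label{lem:monotone}
If $\ff'$ is a face of $\ff$, then $L(\ff')\subseteq L(\ff)$.
\end{lemma}
\begin{proof}
Every block of $\ff'$ is contained in a block of $\ff$. Let $Q$ be a
block of $\ff$ which is not a block of $\ff'$, and say that $Q$ is a
regular component of $G(J_j)$. Suppose that a block $Q'$ of $\ff'$ is
contained in $Q$ and is a component of $G(J_i)$. Then $i<j$, since
otherwise $Q$ would be contained in $Q'$. By Lemma~\ref{lem:faces}(i),
$Q\cap T(J_i)$ is one side of $Q$ and $Q'$ is a single vertex of this
side. The sets $T(J_i)$ are nested, so the side is the same for all such
$Q'$. These blocks therefore span a simplex of $L_Q$, and the assertion
follows by taking joins.
\end{proof}

Let $\NN$ be the union of all the complexes $L(\ff)$. For a simplex
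$\alpha$ of $\NN$, let $C_\alpha\subseteq C$ be the intersection of the
sets represented by its vertices. These sets meet pairwise, by the
construction and Lemma~\ref{lem:slabs}. Hence $C_\alpha$ is nonempty and
convex by (C2). Let $Z_\alpha\subseteq X$ be the intersection of the
sets $Z(e_j,E)$ associated to the long slabs of $\alpha$, with
$Z_\alpha=X$ if there are none.

Let $\Omega$ be the subcomplex of $(\sd\NN)\times C$ consisting of the
cells
\[
(\alpha_0\subset\dots\subset\alpha_l)\times q,\qquad
q\text{ a cube of }C_{\alpha_l}.
\]
For a subcomplex $L\subseteq\NN$, let $\Omega(L)$ be the part of
$\Omega$ lying over $L$. Over each open simplex of $\sd L$ it is the
product of that simplex with a contractible complex. Filtering by
skeleta shows that $\Omega(L)\to L$ is an isomorphism on homology. Let
$\Omega_{\mathrm{out}}$ be the part lying over the simplices all of
whose vertices are halfspaces, and let $\pr\colon\Omega\to C$ be the
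projection.

\begin{lemma}\label{lem:Phi}
There is a chain map $\Phi\colon C_*(\Omega)\to S_*(X\setminus\{p\})$.
On $\Omega_{\mathrm{out}}$ it is homotopic, within $X\setminus\{p\}$, to
$\varphi_\#\circ\pr$.
\end{lemma}
\begin{proof}
Assign to the cell $(\alpha_0\subset\dots\subset\alpha_l)\times q$ the
convex set $Z_{\alpha_0}\cap B(q)$. Passing to a face makes this set
smaller.

To see that it is nonempty, take a vertex $z$ of $q$. It lies in every
slab of $\alpha_0$. For each component $Q$ contributing a long slab, let
$E_z$ be the parallel copy through $z$ of the corresponding factor $E$.
If $e_j\times Y$ is such a slab, then $z$ projects to an endpoint $v$ of
$e_j$, and
\[
Z(z,E_z)=Z(v,E)\subseteq Z(e_j,E).
\]
The factors $E_z$ of distinct components are orthogonal by
Lemma~\ref{lem:slabs}. Hence Proposition~\ref{prop:intersection} gives a
point of $Z_{\alpha_0}$ within $D$ of $\varphi(z)$.

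The set does not contain $p$. If $\alpha_0$ contains a long slab, then
$p\notin Z_{\alpha_0}$. Otherwise $\alpha_0$ contains a halfspace or a
slab which is not long, and $p\notin B(q)$ by~\eqref{eq:far}.

We have thus defined a carrier in $X\setminus\{p\}$, and we let $\Phi$
be subordinate to it. On $\Omega_{\mathrm{out}}$ the carrier is $B(q)$,
and $\varphi_\#\circ\pr$ is subordinate to it as well.
\end{proof}

\subsection{The local cocycle}
For $J\subseteq\PP$ put $S(J)=\bigcap_{N\in J}N$. The sets $J$ with
$S(J)\ne\varnothing$ form a subcomplex
$\DD_{\mathrm{out}}\subseteq\DD$. We define a carrier from $\sd\DD$ to
$\Omega$. To $\ff=(J_0\subset\dots\subset J_l)$ it assigns
\[
\Omega\bigl(\text{the simplex on }S(J_0)\bigr)
\quad\text{if }J_l\in\DD_{\mathrm{out}},
\qquad
\Omega\bigl(L(\ff)\bigr)\quad\text{otherwise}.
\]
These complexes are acyclic. The members of $S(J_0)$ are isolated
vertices of $G(J_0)$, so the simplex on $S(J_0)$ lies in the complex $L$
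of the vertex $(J_0)$ of $\ff$. Together with Lemma~\ref{lem:monotone},
this shows that the assignment is a carrier. Choose a subordinate chain
map $g$, and put
\[
\Psi=\Phi\circ g\circ\sd\colon C_*(\DD)\longrightarrow
S_*(X\setminus\{p\}).
\]
Since $X$ is contractible, $\Psi$ extends to a chain map from the full
simplex on $\PP$ to $S_*(X)$. We denote the extension also by $\Psi$.

Let $\Delta$ be the full simplex on the vertices of $C$. The pattern map
induces a chain map $N_\#$ from $\Delta$ to the full simplex on $\PP$.
Let $\theta$ be a singular $n$-cocycle on $X$ which vanishes on
$S_n(X\setminus\{p\})$ and takes the value $1$ on the orientation class
in $H_n(X,X\setminus\{p\})$. Define
\begin{equation}\label{eq:c}
c=\theta\circ\Psi\circ N_\#\in C^n(\Delta).
\end{equation}
This is a cocycle. It takes finitely many values, and it vanishes on
every simplex whose set of patterns is degenerate.

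Let $\Delta_{\mathrm{out}}$ be the subcomplex of finite sets which are
contained in an outer halfspace. Choose a chain map
$\kappa'\colon C_*(\sd\Delta)\to C_*(C)$ subordinate to the carrier
sending $(I_0\subset\dots\subset I_l)$ to the convex hull of $I_l$, and
put $\kappa=\kappa'\circ\sd$.

\begin{lemma}\label{lem:compare}
On $\Delta_{\mathrm{out}}$, the chain maps $\Psi\circ N_\#$ and
$\varphi_\#\circ\kappa$ are homotopic within $X\setminus\{p\}$.
\end{lemma}
\begin{proof}
The map $g$ sends $\sd\DD_{\mathrm{out}}$ into $\Omega_{\mathrm{out}}$.
By Lemma~\ref{lem:Phi}, we may replace $\Phi$ by $\varphi_\#\circ\pr$.
To a simplex $(I_0\subset\dots\subset I_l)$ of
$\sd\Delta_{\mathrm{out}}$ assign the union of the subcomplexes spanned
by the outer halfspaces containing $I_0$. This is a nonempty union of
convex subcomplexes with a common vertex, so it is acyclic, and we
obtain a carrier. The map $\kappa'$ is subordinate to it, because some
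outer halfspace contains $I_l$. The map $\pr\circ g\circ(\sd N)_\#$ is
subordinate to it by the choice of $g$. These two maps are therefore
homotopic within the union of the outer halfspaces. By~\eqref{eq:far},
$\varphi_\#$ sends this union into $X\setminus\{p\}$.
\end{proof}

\subsection{Evaluation on the fundamental class}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Choose a $\Gamma$-equivariant map $\rho$ from $X$ to the vertices of $C$
which is constant on a bounded set of orbit representatives. Then
$\varphi\circ\rho$ is at bounded distance from the identity. Applying
$\rho$ to the vertices of singular simplices gives a chain map
$\rho_\#\colon S_*(X)\to C_*(\Delta)$. For a singular $n$-simplex
$\sigma$ of $X$, put
\[
\omega(\sigma)=\sum_{\gamma\in\Gamma}
c\bigl(\gamma^{-1}\rho_\#\sigma\bigr).
\]
By Proposition~\ref{prop:count}, at most $\Lambda$ terms are nonzero.
Thus $\omega$ is a $\Gamma$-invariant cocycle with
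$\|\omega\|_\infty\le\Lambda\|c\|_\infty$, and it descends to $M$.

Let $z$ be a fundamental cycle of $M$, and let $\widetilde z$ be the
locally finite cycle in $X$ consisting of all lifts of its simplices.
There is a number $d$ such that $\rho$ sends the vertices of each of
these simplices to a set of diameter at most $d$. A set
$\{x_0,\dots,x_n\}$ of diameter at most $d$ with $d(x_0,P)>nd$ belongs
to $\Delta_{\mathrm{out}}$. Indeed, at most $nd$ hyperplanes separate
$x_0$ from another $x_i$. So some hyperplane separates all the $x_i$
from $P$, and Lemma~\ref{lem:outer} applies.

Let $z_R$ be the finite part of $\widetilde z$ consisting of the
simplices which meet the closed ball of radius $R$ about $p$. For large
$R$, all other simplices of $\widetilde z$ are sent by $\rho_\#$ into
$\Delta_{\mathrm{out}}$, where $c$ vanishes. Hence
\begin{equation}\label{eq:evaluation}
\omega(z)=c(\rho_\#z_R)=\theta\bigl(\Psi N_\#\rho_\#z_R\bigr).
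\end{equation}
The chain $z_R$ represents the orientation class in
$H_n(X,X\setminus\{p\})$. Its boundary consists of faces of simplices of
$\widetilde z$ which miss the ball.

Assign to each such face $\sigma$, and to each of its faces, the convex
hull in $X$ of the image of $\sigma$ together with the image under
$\varphi$ of the cubical convex hull of the $\rho$-images of its
vertices. These sets have diameter bounded independently of $R$, so they
avoid $p$ when $R$ is large. They form a carrier to which both the
identity and $\varphi_\#\kappa\rho_\#$ are subordinate. By this and
Lemma~\ref{lem:compare}, the cycles
\[
\partial z_R,\qquad \varphi_\#\kappa\rho_\#\partial z_R,\qquad
\Psi N_\#\rho_\#\partial z_R
\]
are homologous in $X\setminus\{p\}$. Since $X$ is contractible, the
boundary map
$H_n(X,X\setminus\{p\})\to\widetilde H_{n-1}(X\setminus\{p\})$ is an
isomorphism. Therefore $\Psi N_\#\rho_\#z_R$ also represents the
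orientation class, and~\eqref{eq:evaluation} gives $\omega(z)=1$.
By~\eqref{eq:duality},
\[
\|M\|\ge\frac1{\Lambda\|c\|_\infty}>0 .\qedhere
\]
\end{proof}

\section{Ricci curvature, characteristic numbers, and analytic metrics}
\label{sec:applications}

The remaining results follow from one observation. If $V$ is a parallel
vector field, then $R(\cdot,\cdot)V=0$, and hence $R(V,\cdot)=0$ by the
symmetries of the curvature tensor.

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
At a split point there is a vector $V\ne0$ with $\Ric(V,V)=0$. The set
on which the Ricci tensor is negative definite is open and, by
assumption, nonempty. It contains no split point. Thus the split points
are not dense, and $\|M\|>0$ by Theorem~\ref{thm:split}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) At a split point, contraction with $V$ annihilates the curvature
form, and hence every characteristic form of positive degree. A form of
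top degree annihilated by a nonzero vector is zero. By
Theorem~\ref{thm:split} and continuity, the characteristic forms of top
degree vanish on all of $M$.

(ii) Suppose that $\|M\|=0$. By Theorem~\ref{thm:split}, there is a
nonzero parallel field near some point $x\in X$. Extend its value at $x$
by parallel transport along the geodesics issuing from $x$. Since
$\exp_x$ is an analytic diffeomorphism, the resulting field $V$ is
analytic on $X$. The analytic tensor $\nabla V$ vanishes near $x$, and
hence everywhere. By the de Rham decomposition theorem, $X$ has a
Euclidean factor.

Conversely, suppose that $X$ has a Euclidean factor. By a theorem of
Eberlein~\cite{Eberlein}, a finite cover of $M$ is diffeomorphic to the
product of a torus of positive dimension and a closed manifold. This
cover has a self-map of degree two, so its simplicial volume vanishes.
Therefore $\|M\|=0$.
\end{proof}

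\begin{thebibliography}{99}

\bibitem{BHS}
J.~Behrstock, M.~F. Hagen, and A.~Sisto,
\emph{Hierarchically hyperbolic spaces, I: Curve complexes for cubical
groups}, Geom. Topol. \textbf{21} (2017), 1731--1804.

\bibitem{Brooks}
R.~Brooks, \emph{Some remarks on bounded cohomology}, Riemann surfaces
and related topics, Ann. of Math. Stud., vol.~97, Princeton Univ. Press,
1981, pp.~53--63.

\bibitem{BFL}
B.~Br\"uck, F.~Fournier-Facio, and C.~L\"oh,
\emph{Median quasimorphisms on CAT(0) cube complexes and their cup
products}, Geom. Dedicata \textbf{218} (2024).

\bibitem{BFR}
M.~Bucher, S.~Francaviglia, and G.~Rago,
\emph{Angle cocycles, Euler characteristic, and simplicial volume of
smooth manifolds}, arXiv:2610.32342.

\bibitem{Bucher}
M.~Bucher-Karlsson, \emph{Simplicial volume of locally symmetric spaces
covered by $\mathrm{SL}_3\RR/\mathrm{SO}(3)$}, Geom. Dedicata
\textbf{125} (2007), 203--224.

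\bibitem{CRW}
C.~Connell, Y.~Ruan, and S.~Wang,
\emph{Nonpositively curved $4$-manifolds with zero Euler
characteristic}, preprint, 2023.

\bibitem{CW1}
C.~Connell and S.~Wang, \emph{Positivity of simplicial volume for
nonpositively curved manifolds with a Ricci-type curvature condition},
arXiv:1704.00099.

\bibitem{CW2}
C.~Connell and S.~Wang, \emph{Some remarks on the simplicial volume of
nonpositively curved manifolds}, arXiv:1801.08597.

\bibitem{Eberlein}
P.~Eberlein, \emph{Euclidean de Rham factor of a lattice of nonpositive
curvature}, J. Differential Geom. \textbf{18} (1983), 209--220.

\bibitem{GKM}
T.~Gelander, A.~Karlsson, and G.~A. Margulis,
\emph{Superrigidity, generalized harmonic maps and uniformly convex
spaces}, Geom. Funct. Anal. \textbf{17} (2008), 1524--1550.

\bibitem{Gromov}
M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

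\bibitem{HS}
M.~F. Hagen and T.~Susse, \emph{On hierarchical hyperbolicity of cubical
groups}, Israel J. Math. \textbf{236} (2020), 45--89.

\bibitem{HW}
F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct.
Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Hartman}
P.~Hartman, \emph{On homotopic harmonic maps}, Canad. J. Math.
\textbf{19} (1967), 673--687.

\bibitem{KLW}
I.~Kim, X.~Lai, and X.~Wan, \emph{Vanishing of simplicial volume for
closed nonpositively curved four-manifolds with zero Euler
characteristic}, arXiv:2612.26732.

\bibitem{KW}
I.~Kim and X.~Wan, \emph{Positivity of simplicial volume for closed
nonpositively curved four-manifolds with nonzero Euler characteristic},
arXiv:2506.09524.

\bibitem{LS}
J.-F. Lafont and B.~Schmidt, \emph{Simplicial volume of closed locally
symmetric spaces of non-compact type}, Acta Math. \textbf{197} (2006),
129--143.

\bibitem{LW}
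X.~Lai and X.~Wan, \emph{Positivity of simplicial volume and uniqueness
for the twelve-vertex flag three-spheres}, arXiv:2610.34743.

\bibitem{Milizia}
F.~Milizia, \emph{Simplicial maps between spheres and Davis' manifolds
with positive simplicial volume}, arXiv:2409.08336.

\bibitem{Monod}
N.~Monod, \emph{Superrigidity for irreducible lattices and geometric
splitting}, J. Amer. Math. Soc. \textbf{19} (2006), 781--814.

\bibitem{Munkres}
J.~R. Munkres, \emph{Elements of algebraic topology}, Addison-Wesley,
1984.

\bibitem{Roller}
M.~Roller, \emph{Poc sets, median algebras and group actions},
Habilitationsschrift, Universit\"at Regensburg, 1998.

\bibitem{Shepherd}
S.~Shepherd, \emph{A cubulation with no factor system}, preprint, 2022.

\bibitem{Tamburelli}
A.~Tamburelli, \emph{Positivity of simplicial volume of convex
projective manifolds}, arXiv:2611.20237.

\end{thebibliography}
\end{document}
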